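# Sharp thresholds for consistent gluing in the Barrett–Crane spin foam model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simplicity and gauge projections of the Euclidean Barrett–Crane model generate a family of edge amplitudes labelled by an exponent $s$. It contains the De Pietri–Freidel–Krasnov–Rovelli ($s=0$), factorized ($s=1$) and Perez–Rovelli ($s=2$) versions. We determine exactly when the boundary amplitudes exist and can be glued. With the metric fixed on the boundary, they are finite on all triangulations if and only if $s>11/15$. With the connection fixed, they are all square integrable if and only if $s>7/5$, and the two gluing procedures then agree. We also find the critical face weight for every $s\ge 11/15$. The proofs rest on a new upper bound for the 10j symbol and a matching lower bound.

## I. Introduction

The Barrett–Crane model [1] assigns an amplitude to a triangulated 4-manifold by summing over simple representations of $SO(4)$ on its triangles. Its versions share the 4-simplex amplitude, the 10j symbol, and differ in the weight of a tetrahedron. The best known are the De Pietri–Freidel–Krasnov–Rovelli (DFKR) version [2], the Perez–Rovelli version [3] and the factorized version [4]. They come from different arrangements of two non-commuting projectors, $P_h$ for simplicity and $P_g$ for gauge invariance (see [5]).

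Extending [6], Oriti [7] derived the boundary terms of a 4-simplex with either the connection or the metric fixed, and checked that gluing gives the Perez–Rovelli version in both cases. By repeating the projections he found non-minimal models that pass the same check, and he asked whether the DFKR version can be expanded in them. This check is algebraic, as are the later composition laws of [8, 9]. It does not say whether the sums and integrals involved exist.

All these models have an edge amplitude of the form

$$
A_e=\frac{N^{s-1}}{(n_1n_2n_3n_4)^{s}}, \tag{1}
$$

where $n_i=2j_i+1$ and $N$ (written $\Delta_{1234}$ in [7]) is the number of $SU(2)$ intertwiners. The DFKR, factorized and Perez–Rovelli versions have $s=0,1,2$, and the non-minimal models have $s=4,6,\dots$

Perez [10] proved finiteness of the Perez–Rovelli version. A uniform bound on the 10j symbol, which follows from Christensen's convexity argument [11], gives finiteness on triangulations for $s>1$. Baez, Christensen, Halford and Tsang [12] found divergence at $s=0$, and suggested from numerical data that the 10j symbol is at most a constant times $\prod n_f^{-1/5}$. Bonzom and Dittrich [13] deduced finiteness at $s=1$ assuming a bound of this type. To our knowledge, no exact threshold has been established.

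In this paper we find the thresholds. For the BF face amplitude $n_f^2$ they are $s=11/15$ with fixed metric and $s=7/5$ with fixed connection, with divergence at both endpoints. The Perez–Rovelli version is therefore the lowest integer member of the family whose boundary amplitudes are normalizable states. We also treat face amplitudes $n_f^\alpha$, prove the bound suggested in [12] up to a logarithmic factor, and answer the question about the DFKR version. We work throughout in Euclidean signature and on a fixed complex.

## II. The family of models: constraining and gluing

Let $[n]$ be the $SU(2)$ representation of dimension $n$. For $x,y\in S^3\cong SU(2)$ at angle $\theta$, put $\chi_n(x,y)=\sin n\theta/\sin\theta$. The corresponding simple representation of $SO(4)$ is real, has dimension $\Delta_n=n^2$, and contains a unit $SO(3)$-invariant vector $w_n$. All invariant measures are normalized.

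On a tetrahedron, $P_h$ projects onto $w=\otimes_i w_{n_i}$ and $P_g$ averages over $SO(4)$. We have

$$
\lambda:=\|P_gw\|^2=\int\prod_{i=1}^4\frac{\chi_{n_i}}{n_i}=\frac{N}{n_1n_2n_3n_4}\le 1 .
$$

The labels are admissible if $N>0$. Ordering admissible labels as $a\ge b\ge c\ge d$, the Clebsch–Gordan series gives

$$
N=\min\Big(d,\ \frac{b+c+d-a}{2}\Big),\qquad a<b+c+d\le 3b . \tag{2}
$$

The normalized Barrett–Crane intertwiner is $\iota=\lambda^{-1/2}P_gw$, and

$$
K:=P_gP_hP_g=\lambda\,|\iota\rangle\langle\iota| .
$$

We define the model with exponent $s$ by placing $K^{s/2}=\lambda^{s/2}|\iota\rangle\langle\iota|$ on each tetrahedron of each 4-simplex. Imposing $P_gP_h$ a total of $r$ times, as in [7], gives $s=2r$.

Contracting five copies of $\iota$ in the pattern of a 4-simplex gives $T\prod_iN_i^{-1/2}$, where

$$
T(n)=\int_{(S^3)^5}\prod_{i<j}\chi_{n_{ij}}(x_i,x_j)
$$

is the 10j symbol [14]. It is non-negative [15], since $T/\prod n_{ij}$ is the expectation value of five commuting orthogonal projectors in a product of singlets. The 4-simplex weight is

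$$
V_s(n)=T(n)\prod_{i=1}^5\lambda_i^{s/2}N_i^{-1/2}\ \ge 0,
$$

set to zero for inadmissible labels. The two factors belonging to a shared tetrahedron multiply to (1).

By a *complex* we mean finitely many 4-simplices with some tetrahedra glued in pairs, such that the ten triangles of each 4-simplex remain distinct. The *valence* of a triangle is the number of 4-simplices containing it. Interior triangles have valence at least 2, and at least 3 in a simplicial triangulation of a manifold.

With the metric fixed, that is, with labels $n_\partial$ given on the boundary triangles, the amplitude is

$$
Z^B_M(n_\partial)=\sum_{n_{\rm int}}\ \prod_{f\ \rm interior}n_f^{\alpha}\ \prod_vV_s(n_v). \tag{3}
$$

We omit the fixed boundary intertwiners. The BF value, used in [7], is $\alpha=2$. Gluing means multiplying amplitudes and summing, with weight $n_f^\alpha$, over the triangles that become interior. All terms are non-negative, so this reproduces (3) in any order, and only finiteness is in question.

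For the connection we take $\alpha=2$. There is a variable $g_{tf}\in SO(4)$ for each boundary tetrahedron $t$ and each triangle $f\subset t$. Let $\Phi_n(g)$ be obtained by acting with these variables on the intertwiners $\iota_t$ and contracting along the boundary triangles. Schur orthogonality gives

$$
\int\Phi_n\Phi_{n'}\,dg=\delta_{nn'}\prod_f\Delta_f^{-1}. \tag{4}
$$

The fixed-connection amplitude of a 4-simplex is

$$
Z^A_v(g)=\sum_n\prod_f\Delta_f\;V_s(n)\,\Phi_n(g), \tag{5}
$$

and gluing means integrating over the variables of the shared tetrahedra.

We will use the following form of Finner's inequality [16]. Suppose each label is summed with weight $n_f^\alpha$, where $\alpha\ge0$, and occurs in at least $\nu$ of the non-negative functions $u_v$. Then

$$
\sum\prod_vu_v\le\prod_v\|u_v\|_\nu , \tag{6}
$$

with norms taken using the same weights. To prove it, sum over one label and apply Hölder's inequality to the functions containing it. The weights are at least 1, so the resulting norms are at most the $\nu$-norms. Then repeat for the other labels. For $\nu=2$ the same proof applies to Haar integrals in which every variable occurs in exactly two factors.

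## III. Bounding the 4-simplex amplitude

Let $\Lambda$ be the largest label of the 4-simplex and $\ell=\log(2\Lambda)$. In this section $C$ denotes absolute constants.

### A. Reducing to one tetrahedron

Let $\Pi_n$ be the orthogonal projector on $L^2(S^3)$ with kernel $n\chi_n$. Fix $x_4,x_5$ at angle $\theta$ and write $\tau=\sin\theta$. For $i=1,2,3$ put $F_i(x)=\chi_{n_{i4}}(x,x_4)\chi_{n_{i5}}(x,x_5)$, and define

$$
O_1=\frac{\Pi_{n_{13}}F_1\Pi_{n_{12}}}{\sqrt{n_{13}n_{12}}},\qquad
O_2=\frac{\Pi_{n_{12}}F_2\Pi_{n_{23}}}{\sqrt{n_{12}n_{23}}},\qquad
O_3=\frac{\Pi_{n_{23}}F_3\Pi_{n_{13}}}{\sqrt{n_{23}n_{13}}}.
$$

Integrating over $x_1,x_2,x_3$ gives

$$
T=\frac2\pi\int_0^\pi\tau\,\sin(n_{45}\theta)\,G(\theta)\,d\theta,\qquad G=\operatorname{tr}(O_1O_2O_3). \tag{7}
$$

Hölder's inequality for Schatten norms yields

$$
|G|\le\prod_{i=1}^3\big(\|O_i\|\,\|O_i\|_{HS}^2\big)^{1/3}. \tag{8}
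$$

Applying Hölder's inequality again, in $\theta$,

$$
T^3\le W_1W_2W_3,\qquad W_i=\frac2\pi\int_0^\pi\tau\,\|O_i\|\,\|O_i\|^2_{HS}\,d\theta . \tag{9}
$$

Each $W_i$ depends only on the labels of tetrahedron $i$. We drop the index and write $O=(nm)^{-1/2}\Pi_nF\Pi_m$, where $F$ has labels $p\ge q$ and $n\ge m$. The latter ordering is harmless because $O$ and its adjoint have the same norms.

### B. The operator norm

Every unit vector $\phi$ in the range of $\Pi_n$ satisfies

$$
\int_{\sin\theta(x,y)\le r}|\phi(x)|^2dx\le 8r\qquad(y\in S^3,\ 0<r\le1). \tag{10}
$$

This is a case of a known small-ball estimate [17], and on $S^3$ it has a short proof. Let $B$ be a ball of radius $R\le\pi/2$. The operator $1_B\Pi_n1_B$ is unchanged if the kernel of $\Pi_n$ is cut off at angle $2R$. On the range of $\Pi_k$, the truncated kernel has eigenvalue

$$
\frac{2n}{\pi k}\int_0^{2R}\sin nt\,\sin kt\,dt .
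$$

One integration by parts bounds its modulus by $8R/\pi$. The region in (10) is covered by two balls of radius $\pi r/2$, and (10) follows.

Put $r_4=\sin\theta(x,x_4)$ and $r_5=\sin\theta(x,x_5)$. Since $\tau\le r_4+r_5$, we have $|F|\le\max(u(r_4),u(r_5))$ with the non-increasing function

$$
u(r)=\min(\Lambda,1/r)\,\min(2/\tau,1/r).
$$

Applying (10) to the level sets of $u$ gives

$$
\int|F||\phi|^2\le16\int_0^1u(r)\,dr\le C\tau^{-1}\log(2+\Lambda\tau).
$$

The Cauchy–Schwarz inequality then bounds $\|O\|$, and integrating $u^2$ over $S^3$ bounds $\|F\|_{L^2}$:

$$
\|O\|\le\frac{C\log(2+\Lambda\tau)}{\sqrt{nm}\;\tau},\qquad \|F\|_{L^2}^2\le \frac C\tau . \tag{11}
$$

### C. The Hilbert–Schmidt norm

Let $S$ be the set of the $N$ channels common to $[n]\otimes[m]$ and $[p]\otimes[q]$. Expanding $\chi_n\chi_m$ in characters gives

$$
\|O\|_{HS}^2=\sum_{k\in S}\frac{\rho_k(\theta)}{k},\qquad \rho_k=\|\Pi_kF\|_{L^2}^2 . \tag{12}
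$$

We will show that

$$
\int_0^\pi\rho_k\,d\theta\le\frac{C\ell\,k}{\sqrt{H(k)}},\qquad H(t)=\big((p+q)^2-t^2\big)\big(t^2-(p-q)^2\big). \tag{13}
$$

Place the centre of $\chi_p$ at $1$ and that of $\chi_q$ at $g$. Let $E_k$ be the projector onto $[k]\subset[p]\otimes[q]$, and put $e_k=E_k/\sqrt k$ and $U_g=1\otimes D^q(g)$. Since $F(x)=\operatorname{tr}[(D^p\otimes D^q)(x)U_g^{-1}]$, Schur orthogonality gives

$$
\rho_k=\langle e_k,U_ge_kU_g^{-1}\rangle_{HS}.
$$

Conjugation by $U_g$ is a representation containing only odd dimensions $l<2q$. Its Casimir is $\mathcal L=\sum_\mu[J_\mu,[J_\mu,\cdot]]$, where the $J_\mu$ act on $[q]$, and its eigenvalues are $(l^2-1)/4$. Let $\pi_l$ be the squared norm of the component of $e_k$ of type $l$. Because $\rho_k$ is a class function, $\rho_k=\sum_l\pi_l\chi_l/l$. Hence

$$
\int_0^\pi\rho_k\,d\theta=\pi\sum_l\frac{\pi_l}{l}. \tag{14}
$$

The operator $\mathcal L$ commutes with diagonal conjugation and preserves hermiticity, so it preserves the real span of the $E_k$. For $X=\sum X_kE_k$ we have $\|X\|^2=\sum kX_k^2$.

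By the Wigner–Eckart theorem, $J_\mu$ changes $k$ by at most 2. The standard reduced matrix element [18] is $\sum_\mu\|E_{t+1}J_\mu E_{t-1}\|_{HS}^2=H(t)/(32t)$. Therefore

$$
\mathcal E(X):=\langle X,\mathcal LX\rangle=\sum_t\frac{H(t)}{16t}(X_{t+1}-X_{t-1})^2,
$$

where $t$ runs over the midpoints between consecutive channels of $[p]\otimes[q]$.

Write $H(t)=4p^2q^2(1-\xi^2)$ with $\xi(t)=(t^2-p^2-q^2)/(2pq)$. The cells $[k-1,k+1]$ tile $-1\le\xi\le1$, and each has $\xi$-length $2k/(pq)$. The channels whose cells meet $|\xi|\le\frac12$ thus have total dimension at least $pq/2$. One of them, say $k_0$, must satisfy $X_{k_0}^2\le2\|X\|^2/(pq)$.

Fix any channel $k$. Every midpoint $t$ between $k$ and $k_0$ has $|\xi(t)|\le\max(|\xi(k)|,\frac12)$, so $H(t)\ge\frac34H(k)$. Telescope $X_k^2-X_{k_0}^2$ and apply the Cauchy–Schwarz inequality, using

$$
\sum_tt\,(X_{t+1}+X_{t-1})^2\le4\|X\|^2,\qquad \sqrt{H(k)}\le2pq .
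$$

The result is

$$
\sqrt{H(k)}\,X_k^2\le4\|X\|^2+\frac{16}{\sqrt3}\,\|X\|\sqrt{\mathcal E(X)} .
$$

Now let $X$ be the projection of $e_k$ onto the types $l\le L$, and put $P=\sum_{l\le L}\pi_l$. Then $\|X\|^2=\sqrt k\,X_k=P$ and $\mathcal E(X)\le L^2P/4$. It follows that

$$
P\le\frac{9kL}{\sqrt{H(k)}} .
$$

Summation by parts in (14) proves (13).

### D. Collecting the estimates

Equations (11)–(13) give

$$
W\le C\ell^2(nm)^{-1/2}\,\Sigma,\qquad \Sigma=\sum_{k\in S}H(k)^{-1/2}.
$$

Put $z=k-p+q\in\{1,3,\dots,2q-1\}$. Then $H(k)\ge z(2q-z)\,pk$ and $k\ge pz/(2q)$, so

$$
\Sigma\le\frac1p\sum_z\frac{\sqrt{2q}}{z\sqrt{2q-z}}\le\frac{C\ell}{p}. \tag{15}
$$

Order the four labels as $a\ge b\ge c\ge d$. Let $d'$ be the label paired with $d$ in the splitting $\{n,m\},\{p,q\}$. We claim that

$$
W\le C\ell^3\,(abc\,d')^{-1/2}. \tag{16}
$$

There are three cases.

1. If $q=d$, then $d'=p$ and $nmp=abc$, so (15) gives (16).
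2. If $m=d>c/2$, then $d'=n$ and $p\ge b$. By (2), $dp^2\ge abc/6$, so (15) again suffices.
3. If $m=d\le c/2$, then $S$ has at most $d$ elements, all at least $n/2$. The sum of $(z(2q-z))^{-1/2}$ over them is at most $C\sqrt{d/q}$. Hence $\Sigma\le C\sqrt{d/(npq)}=C\sqrt{d/(abc)}$, which gives (16) with $d'=n$.

Finally, multiply (9) over the ten choices of the pair $\{4,5\}$. Each tetrahedron occurs six times, once for each choice of $\{p,q\}$, and each of $a,b,c$ occurs twice as $d'$. Its six factors multiply to at most $C\ell^{18}(abc)^{-4}$. Taking the thirtieth root proves the following.

**Proposition 1.** *If $a_i,b_i,c_i$ are the three largest labels of tetrahedron $i$, then*

$$
T(n)\le C\log^3(2\Lambda)\prod_{i=1}^5(a_ib_ic_i)^{-2/15}\le C\log^3(2\Lambda)\prod_fn_f^{-1/5}. \tag{17}
$$

The second inequality uses $d_i\le(a_ib_ic_i)^{1/3}$. It is the bound suggested in [12], apart from the logarithm. We will need the stronger first form.

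## IV. Fixing the boundary metric

Let $\nu=2$ or $3$, and consider complexes whose interior triangles have valence at least $\nu$. The relevant condition will be

$$
20(\alpha+1)<\nu\,(15s+9). \tag{18}
$$

### A. Convergence

Assume (18), $\alpha\ge0$ and $s\ge11/15$. By (6), a complex with $|M|$ 4-simplices satisfies

$$
Z_M^B(n_\partial)\le\|V_s\|_\nu^{|M|},\qquad \|V_s\|_\nu^\nu=\sum_n\prod_fn_f^\alpha\,V_s(n)^\nu . \tag{19}
$$

Fixing boundary labels only reduces the norms. It is therefore enough to show that this ten-fold sum converges.

Put

$$
\eta=\frac{\nu(15s+9)}{20}-\alpha-1>0,\qquad y=\frac\nu4\Big(s-\frac{11}{15}\Big)\ge0,\qquad \kappa=\nu(s-1)\ge-\frac45 .
$$

We absorb the logarithm in (17) into a small power of the labels. The summand in (19) is then at most $C_\eta\prod_{i=1}^5\omega_i^{1/2}$, where for each tetrahedron

$$
\omega=(abcd)^{\alpha-\nu s}N^{\kappa}(abc)^{-4\nu/15}a^{\eta}
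=(abc)^{-1-y-\eta}\,d^{\,3y-1-\eta}\,(N/d)^\kappa\,a^\eta .
$$

Each label belongs to two of the five tetrahedra. A second use of (6), with exponent 2 and unit weights, gives

$$
\|V_s\|_\nu^\nu\le C_\eta\Big(\sum\omega\Big)^{5/2},
$$

where the sum runs over the admissible labels of one tetrahedron.

Fix $b,c,d$. By (2), $a$ takes at most $2c$ values, all between $b$ and $3b$, and each value $N<d$ occurs at most once. Since $\kappa>-1$, we get $\sum_a(N/d)^\kappa\le Cc$. Using $c^{-y}d^{3y}\le b^{2y}$,

$$
\sum\omega\le C\sum_{b\ge c\ge d}b^{-2-2y-\eta}c^{-y}d^{\,3y-1}\le C\sum_bb^{-1-\eta}\log(2b)<\infty .
$$

### B. Divergence

The $\Lambda^{-2}$ behaviour of the 10j symbol was found in [19–21], where it is attributed to degenerate configurations, and it was used for power counting in [12]. To reach the endpoint of (18) we need a lower bound that holds simultaneously in all the 4-simplices. From now on $\Lambda$ is a large scale parameter, and we use only odd labels.

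**Proposition 2.** *There are a constant $c_1>0$ and a neighbourhood $\mathcal U\subset(0.9,1.1)^{10}$ of $(1,\dots,1)$ with the following property. Let $\mathcal Q\subset\mathcal U$ be a closed coordinate cube at each point of which the ten coordinates are distinct. Then the fraction of odd $n\in\Lambda\mathcal Q$ with $T(n)<c_1\Lambda^{-2}$ tends to zero as $\Lambda\to\infty$.*

*Proof.* We first bound local averages of $T$. Consider the positive measures

$$
\mu_\Lambda=\Lambda^{-18}\sum_{n\ \rm odd}\Big(\prod_fn_f\Big)T(n)\,\delta_{n/\Lambda}.
$$

For $t_f>0$,

$$
\int e^{-\sum_f t_f\zeta_f^2}\,d\mu_\Lambda(\zeta)=\Lambda^{-18}\int\prod_{i<j}h_{t_{ij}/\Lambda^2}(x_i,x_j), \tag{20}
$$

where, by Poisson summation,

$$
h_t=\sum_{n\ \rm odd}ne^{-tn^2}\chi_n=\frac{\sqrt\pi}{8t^{3/2}\sin\theta}\sum_{m\in\mathbb Z}(-1)^m(\theta-\pi m)\,e^{-(\theta-\pi m)^2/4t}.
$$

This is a function on $S^3/\{\pm1\}$, so we may take $\theta\le\pi/2$. Pairing $m$ with $-m$ shows that $|h_t|\le Ct^{-3/2}e^{-\theta^2/5t}$ for $t\le1$. It also shows that the term $m=0$ gives the limit when $\theta=O(\sqrt t)$.

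Fix $x_5$ and write $x_i=\exp(\xi_i/\Lambda)$ with $\xi_i\in\mathbb R^3$ and $\xi_5=0$. By dominated convergence, (20) tends to a positive constant times

$$
\int_{\mathbb R^{12}}\prod_{i<j}t_{ij}^{-3/2}e^{-|\xi_i-\xi_j|^2/4t_{ij}}\,d\xi .
$$

Fourier transforming each Gaussian turns this into a positive constant times

$$
\int_{\mathcal Z}e^{-\sum_{i<j} t_{ij}|J_{ij}|^2}dJ,\qquad
\mathcal Z=\Big\{J_{ij}=-J_{ji}\in\mathbb R^3:\ \sum_jJ_{ij}=0\Big\}.
$$

By the continuity theorem for Laplace transforms, $\mu_\Lambda$ converges vaguely to a measure $\mu$. Up to a positive constant, $\mu$ is the image of Lebesgue measure on $\mathcal Z$ under $J\mapsto(|J_{ij}|)$.

Consider the point $J_{i,i+1}=\mathbf e_1$, $J_{i,i+2}=\mathbf e_2$ of $\mathcal Z$, with indices modulo 5 and $\mathbf e_1,\mathbf e_2$ orthonormal. The length map is a submersion there. Indeed, a relation $\sum\gamma_{ij}\,d|J_{ij}|=0$ on $\mathcal Z$ implies $\gamma_{ij}J_{ij}=\xi_i-\xi_j$ for some vectors $\xi_i$. The pentagon then forces all the differences $\xi_i-\xi_j$ to be parallel to $\mathbf e_1$, and the pentagram forces them to be parallel to $\mathbf e_2$. So they vanish, and $\gamma=0$.

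Thus $\mu$ dominates a positive multiple of Lebesgue measure on a neighbourhood $\mathcal U$ of $(1,\dots,1)$. Consequently there is $c_1>0$ such that, for each fixed cube $\mathcal Q'\subset\mathcal U$, the mean of $\Lambda^2T$ over the odd points of $\Lambda\mathcal Q'$ exceeds $2c_1$ for all large $\Lambda$.

Next we bound the fluctuations, with constants depending on $\mathcal Q$. On $\Lambda\mathcal Q$ any two labels differ by an amount of order $\Lambda$, so every channel in (12) is of order $\Lambda$. By (11), $\|O_i\|_{HS}^2\le C/(\Lambda\tau)$. Then (8) gives

$$
|G(\theta)|\le C(\Lambda\tau)^{-2}\log(2+\Lambda\tau).
$$

The function $G$ does not depend on $n_{45}$. For even $h$ we have $|\sin(h\theta/2)|\le\min(1,h\tau)$, so Bessel's inequality applied to (7) gives

$$
\sum_{n_{45}}|T(n_{45}+h)-T(n_{45})|^2\le C\int_0^\pi\tau^2\min(1,h\tau)^2|G|^2d\theta\le C\Lambda^{-4}h\log^2(2+\Lambda/h).
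$$

The same holds for each of the ten labels.

Divide $\mathcal Q$ into cubes of small side $\delta$. On a product set, the variance of a function is at most the sum of its averaged one-coordinate variances. Hence the mean square deviation of $\Lambda^2T$ from its small-cube averages is at most $C\delta\log^2(1/\delta)$.

For large $\Lambda$ all these averages exceed $2c_1$. By Chebyshev's inequality, the fraction of points with $\Lambda^2T<c_1$ has upper limit at most $C\delta\log^2(1/\delta)$. Letting $\delta\to0$ completes the proof. ∎

For $\nu=3$ take the boundary of the 5-simplex, and for $\nu=2$ take two 4-simplices glued along their whole boundaries. These closed complexes have $5|M|/2$ tetrahedra and $10|M|/\nu$ triangles.

Choose a small cube near $(1,\dots,1)$ in the space of all their labels, with distinct coordinates throughout, and dilate it by $\Lambda$. By Proposition 2, at least half of its odd points satisfy $T\ge c_1\Lambda^{-2}$ in every 4-simplex once $\Lambda$ is large. By (2), $N$ is of order $\Lambda$, so $A_e$ is of order $\Lambda^{-3s-1}$. The cube therefore contributes at least a positive constant times

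$$
\Lambda^{|M|\left[\frac{10(\alpha+1)}{\nu}-\frac52(3s+1)-2\right]}. \tag{21}
$$

The exponent is non-negative exactly when (18) fails. The cubes with $\Lambda=2^j$ are disjoint, so the state sum then diverges. This part holds for all real $\alpha$ and $s$.

If $\alpha\ge2$, condition (18) already implies $s>11/15$. We have proved the following.

**Theorem 1.** *Let $\nu\in\{2,3\}$. Suppose either that $\alpha\ge2$ and $s$ is real, or that $\alpha\ge0$ and $s\ge11/15$. The amplitude (3) is finite on every complex with interior valences at least $\nu$ if and only if*

$$
20(\alpha+1)<\nu(15s+9).
$$

*It is then bounded by (19), uniformly in the boundary labels. In particular, with the BF face amplitude, the fixed-metric amplitudes are finite on all simplicial triangulations of compact 4-manifolds if and only if $s>11/15$.*

On simplicial triangulations, the critical face exponent is thus $13/5$ for the factorized version, $97/20$ for the Perez–Rovelli version, and $(90r+7)/20$ for the model with $r$ repeated projections.

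## V. Fixing the boundary connection

Set $\alpha=2$. By (4) and (5),

$$
\|Z_v^A\|_{L^2}^2=\sum_n\prod_f\Delta_f\,V_s(n)^2 .
$$

This is the state sum of the doubled 4-simplex. By the case $\nu=2$ of Section IV, it is finite exactly when $s>7/5$.

Assume $s>7/5$, and let $M$ be any complex. Multiply $\prod_v|Z_v^A|$ by a non-negative $L^2$ function of the boundary variables. Every group variable now occurs in exactly two factors, so the Haar version of (6) and duality give

$$
\Big\|\int\prod_v|Z^A_v|\,dg_{\rm int}\Big\|_{L^2}\le\prod_v\|Z_v^A\|_{L^2}. \tag{22}
$$

The gluing integral therefore converges absolutely for almost all boundary data, and can be performed in any order. The same estimate shows that it depends continuously on each factor in $L^2$.

To evaluate it, truncate (5) at a maximal label. Integration over a shared tetrahedron identifies its labels, contracts $\iota$ with itself to give 1, and produces a factor $\Delta_f^{-1}$ for each of its four triangles.

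A triangle of valence $k$ starts with $k$ factors $\Delta_f$. If it is interior, it receives $k$ inverse factors and one closed trace, equal to $\Delta_f$. If it lies on the boundary, it receives $k-1$ inverse factors. In both cases one factor $\Delta_f$ remains.

Now remove the truncation. The integrals converge in $L^2$ by (22), and their coefficients increase to (3). This gives the following.

**Theorem 2.** *For the BF face amplitude, the fixed-connection amplitudes of all complexes are square integrable if and only if $s>7/5$. In that range the gluing integral converges absolutely almost everywhere, and*

$$
Z_M^A(g)=\sum_{n_\partial}\prod_{f\subset\partial M}\Delta_f\;Z^B_M(n_\partial)\,\Phi_{n_\partial}(g)
$$

*holds in $L^2$. For $s\le7/5$ a single 4-simplex already has infinite norm.*

The two boundary conditions are thus related by a convergent Peter–Weyl transform that commutes with gluing. The factorized version lies between the two thresholds. It is finite on every triangulation, but its 4-simplex state is not normalizable.

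## VI. Recovering the DFKR version

The DFKR version corresponds to $N A_e=1$. It cannot be a power series in the constrained models. A convergent series $\sum_{r\ge1}c_r\lambda^r$ tends to zero with $\lambda$, and $\lambda$ takes arbitrarily small values.

There is, however, a convergent expansion by polynomials. In place of $K^{s/2}$ use

$$
R_m=1-(1-K)^m=\sum_{r=1}^m(-1)^{r-1}\binom mr(P_gP_h)^rP_g .
$$

This is a finite combination of the repeated projections of [7], and $R_1$ gives the Perez–Rovelli version. The edge amplitude is

$$
A_e^{(m)}=\frac{\big(1-(1-\lambda)^m\big)^2}{N},
$$

which increases to the DFKR value $1/N$.

For $0\le s\le2$ we have $NA_e^{(m)}\le(m\lambda)^s$. Taking $s=2$ shows that every approximant has finite amplitudes, and that the proof of Theorem 2 applies to it. By monotone convergence, the state sums $Z^{(m)}$ increase to the DFKR state sum, whether or not the latter is finite.

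Our estimates also fix the rate of divergence on the boundary of the 5-simplex, which has 15 tetrahedra. Taking $s$ just above $11/15$ in Theorem 1 gives $Z^{(m)}\le C_\epsilon m^{11+\epsilon}$ for every $\epsilon>0$.

Conversely, on the cube of Section IV B with $\Lambda=m^{1/3}$, each $\lambda$ is of order $1/m$, so $NA_e^{(m)}$ is bounded below. Equation (21) with $s=0$ and $\alpha=2$ then gives a contribution of order at least $\Lambda^{33}=m^{11}$. Hence

$$
Z^{(m)}=m^{11+o(1)}.
$$

## VII. Conclusions

Requiring the gluing sums and integrals to exist restricts the Barrett–Crane edge amplitude in a way that the algebraic consistency check does not. With the BF face amplitude, fixing the metric requires exactly $s>11/15$, and normalizable fixed-connection states require exactly $s>7/5$. The Perez–Rovelli version is the first integer member of the family to satisfy both conditions. The DFKR version is a monotone limit of models that satisfy both.

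Some questions remain open. When both $\alpha<2$ and $s<11/15$, we have shown that (18) is necessary but not that it is sufficient. We have not removed the logarithm from (17), and Proposition 2 holds for most labels rather than for all. Our estimates use the compactness of $S^3$, and we make no claim about the Lorentzian models or the sum over triangulations.
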